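\documentclass[reqno,11pt]{amsart}

\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[$2$-complete manifolds and Stein coverings]{A $2$-complete manifold which is not a union of two Stein open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $q$-complete manifold need not be a union of $q$ Stein open sets: in every dimension $n\geq 3$ there is a homogeneous $2$-complete manifold which needs exactly three. More generally, we prove that a smooth family of compact curves over a smooth affine variety is a union of two Stein open sets if and only if its total space is K\"ahler.
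\end{abstract}

\maketitle

%==================================
\section{Introduction}

The notion of $q$-completeness measures how far a complex manifold is from being Stein. A complex manifold of dimension $n$ is \emph{$q$-complete} if it has a smooth exhaustion function whose Levi form has at least $n-q+1$ positive eigenvalues at every point. Andreotti, A. and Grauert, H. \cite{AG} proved that the cohomology of coherent analytic sheaves on such a manifold vanishes in degrees $\geq q$. By the Mayer-Vietoris sequence, the same vanishing holds on a union of $q$ Stein open sets. In fact such a union is $q$-complete, by a theorem of Peternell, M. \cite{Pe}. We study the converse question.

\smallskip
\emph{Is every $q$-complete manifold a union of $q$ Stein open sets?}
\smallskip

For $q=1$, the answer is yes by Grauert's solution of the Levi problem \cite{Gr}. Such coverings have also been found in several special situations. Bogomolov, F. and De Oliveira, B. \cite{BD} observed that a connected noncompact covering space of a projective $n$-fold is a union of $n$ Stein open sets. Col\c{t}oiu, M., Joi\c{t}a, C. and Tib\u{a}r, M. \cite{CJT} obtained coverings by $n-1$ Stein open sets for the universal covers of certain punctured $n$-dimensional singularities. As far as we know, the general question has remained open. Vanishing theorems for $q$-complete manifolds cannot give a counterexample, so a different kind of obstruction is needed.

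We find one for families of curves. By a \emph{family of curves} we mean a proper holomorphic submersion $p:X\to B$ whose fibers $X_b$ are connected curves. A connected complex manifold is called \emph{Liouville} if every plurisubharmonic function on it which is bounded from above is constant. Every connected smooth quasi-projective variety is Liouville, since such a function extends to a smooth compactification.

\begin{thm}\label{obstruction}
Let $p:X\to B$ be a family of curves over a Liouville manifold. If $X$ is a union of two Stein open sets, then the class of a fiber in $H_2(X,\R)$ is not zero.
\end{thm}

If the complement of one of the two open sets is a divisor, the conclusion is clear, because this divisor has positive intersection number with the fibers. Theorem \ref{obstruction} assumes no regularity of the complements. They may have interior points, or they may be thin sets without analytic structure. The theorem answers the question in the negative.

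\begin{thm}\label{main}
Let $\Gamma\subset\SL_2(\C)$ be the cyclic group generated by $\operatorname{diag}(2,\frac12)$. For every $n\geq3$, the homogeneous manifold
\[
(\SL_2(\C)/\Gamma)\times\C^{n-3}
\]
is $2$-complete and is not a union of two Stein open sets. It is a union of three Stein open sets.
\end{thm}

Our method is potential theory on the fibers. Yamaguchi, H. \cite{Ya} proved that the logarithm of the capacity of the slices of a pseudoconcave set is subharmonic. We run his argument with Fekete points for the discrete condenser energy of Bagby, T. \cite{Ba}. Related variation theorems are due to Browder, A. and Yamaguchi, H. \cite{BY} for harmonic modules, and to Pouliasis, S. \cite{Po} for condensers under holomorphic motions. Over a Liouville base the energy is constant, after a normalization if it is infinite. We use this to glue translates of a local current into a closed current which has degree one on the fibers.

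Section 2 contains the variation principle. We prove Theorem \ref{obstruction} in Section 3 and Theorem \ref{main} in Section 4. In Section 5, we determine all families of curves over affine varieties which are unions of two Stein open sets.

\begin{rem}
Our counterexamples have $q=2$ and $n\geq3$. We do not decide the question for a fixed $q\geq 3$, or for surfaces.
\end{rem}

Stein open sets are not required to be connected. We allow the constant $-\infty$ as a plurisubharmonic function, and call $S$ plurisuperharmonic if $-S$ is plurisubharmonic. We write $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$, so that $dd^c\log|z|=\delta_0$ on $\C$.

%==================================
\section{A variation principle}

In this section, $p:X\to B$ is a family of curves of genus one over an arbitrary complex manifold. For $W\subseteq B$ and $K\subseteq X$, set $X_W=p^{-1}(W)$ and $K_b=K\cap X_b$.

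Over a small ball $W$, a holomorphic section and a basis of the first homology of the fibers give an identification
\begin{equation}\label{chart}
X_W=(W\times\C)/(\Z+\tau(b)\Z),
\end{equation}
where $\tau$ is holomorphic and $\im\tau>0$. Writing the fiber coordinate as $z=u+\tau(b)v$, we get a diffeomorphism $X_W\cong W\times\T$ with $\T=\R^2/\Z^2$. For $a=(a_1,a_2)\in\T$, the map
\[
t_a(b,z)=(b,z+a_1+\tau(b)a_2)
\]
is a biholomorphism of $X_W$. The group of these \emph{translations} is transitive on each fiber and does not depend on the choices in (\ref{chart}). It preserves the form $\lambda=du\wedge dv$, whose restriction $\lambda_b$ to $X_b$ is the invariant probability measure.

Let $G:X\times_BX\to(-\infty,+\infty]$ be the fiberwise Green function. It is determined by $dd^cG(\cdot,y)=\lambda_b-\delta_y$ on $X_b$ and $\int G(\cdot,y)\lambda_b=0$. With $\zeta=z(x)-z(y)$, the classical formula for it is
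\begin{equation}\label{green}
G(x,y)=-\log|\vartheta(\zeta,\tau)|+\pi\frac{(\im\zeta)^2}{\im\tau},
\end{equation}
where $\vartheta$ is the odd Jacobi theta function divided by the Dedekind eta function (see \cite[Section 7]{Fa}). The function $\vartheta$ is holomorphic and vanishes exactly for $\zeta\in\Z+\tau\Z$. In particular, $G$ is continuous, finite off the diagonal, and bounded from below over compact subsets of $B$.

We recall some standard potential theory on a fiber. Set
\[
I(\mu,\nu)=\iint G\,d\mu\, d\nu,\qquad I(\mu)=I(\mu,\mu),\qquad D(h)=\int_{X_b}dh\wedge d^ch.
\]
Let $\sigma$ be a difference of two positive measures of finite energy. By Fourier expansion, its potential $g_\sigma=\int G(\cdot,y)\,d\sigma(y)$ satisfies $D(g_\sigma)=I(\sigma)\geq0$. If $\sigma$ has total mass zero, then
\begin{equation}\label{CS}
\Big|\int h\,d\sigma\Big|^2\leq D(h)\,I(\sigma)
\end{equation}
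for every Lipschitz function $h$.

For a nonempty compact set $L\subseteq X_b$, let $\Prob(L)$ be the set of probability measures on $L$ and set
\[
M(L)=\inf_{\mu\in\Prob(L)}I(\mu)\in[0,+\infty].
\]
The energy of a probability measure is lower semicontinuous in $(b,\mu)$ for the weak topology. Hence the infimum is attained, and $M(L_k)$ increases to $M(L)$ if $L_k$ decreases to $L$. For $\mu\in\Prob(L)$ and $\nu\in\Prob(L')$ with $L\cap L'=\emptyset$, we put
\[
I(\mu-\nu)=I(\mu)+I(\nu)-2I(\mu,\nu)\in[0,+\infty].
\]
The infimum of this energy is attained too. Let $\mathcal C$ be $\Prob(L)$ or $\Prob(L)-\Prob(L')$, and suppose that $\sigma_0\in\mathcal C$ minimizes $I$ with $I(\sigma_0)<\infty$. Since $\mathcal C$ is convex, every $\sigma\in\mathcal C$ of finite energy satisfies
\begin{equation}\label{var}
I(\sigma_0,\sigma)\geq I(\sigma_0),\qquad\text{that is,}\qquad I(\sigma)\geq I(\sigma_0)+I(\sigma-\sigma_0).
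\end{equation}
By (\ref{CS}) and (\ref{var}), the minimizer $\sigma_0$ is unique.

The inequality (\ref{CS}) can be improved on thin sets.

\begin{lem}\label{thin}
Let $L\subseteq X_b$ be compact with $1\leq M(L)<\infty$, and let $\mu,\mu'\in\Prob(L)$ have finite energy. Then
\[
\Big|\int h\,d(\mu-\mu')\Big|^2\leq C\,\|h\|_{C^1}^2\,\frac{I(\mu-\mu')}{M(L)}
\]
for every smooth function $h$ on $X_b$. The constant $C$ is independent of $L$, $\mu$, $\mu'$, $h$ and is locally uniform in $b$.
\end{lem}

\begin{proof}
Give $X_b$ the flat metric of area one. Choose $\eta>0$ so small that the closed $\eta$-neighborhood $L'$ of $L$ satisfies $M':=M(L')\geq M(L)/2$. Let $g$ be the potential of the minimizing measure of $L'$. Then $D(g)=M'$ and $\|g\|_{L^2}\leq\|G(\cdot,y)\|_{L^2}\leq C$.

Let $\tilde g$ be the convolution of $g$ with a smooth probability density supported in the $\eta$-disc. The first inequality of (\ref{var}), applied to translates of this density, gives $\tilde g\geq M'$ on $L$. So $\varphi=\min(1,\tilde g/M')$ is a Lipschitz function with
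\[
\varphi=1\ \text{ on }L,\qquad D(\varphi)\leq 1/M',\qquad \|\varphi\|_{L^2}\leq C/M'.
\]
Since $M'\geq\frac12$, we get $D(h\varphi)\leq C\|h\|_{C^1}^2/M(L)$. Now apply (\ref{CS}) to $h\varphi$.
\end{proof}

We call a closed set $K\subseteq X$ \emph{admissible} if $\emptyset\neq K_b\neq X_b$ for all $b$, and every point of $X$ has a neighborhood $N$ such that $N\setminus K$ is Stein or empty. Admissibility is preserved by every holomorphic base change $B'\to B$.

We use the following local maximum principle of S\l odkowski, Z. \cite[Section 2]{Sl}. \emph{Let $K$ be a closed subset of a complex surface with locally Stein complement. If $\psi$ is plurisubharmonic near $x\in K$ and $\psi(x)>-\infty$, then $\psi|_K$ does not have a strict local maximum at $x$.} It has the following well-known consequence.

\begin{lem}\label{max}
Let $K^1,\dots,K^m$ be admissible sets, and let $\psi$ be plurisubharmonic on a neighborhood of $K^1\times_B\dots\times_BK^m$ in $X\times_B\dots\times_BX$. Then
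\[
\Psi(b)=\max\{\psi(x_1,\dots,x_m)\mid x_i\in K^i_b\}
\]
is plurisubharmonic on $B$.
\end{lem}

\begin{proof}
First let $m=1$ and $K=K^1$. The function $\Psi$ is upper semicontinuous because $p|_K$ is proper. By base change we may assume that $B$ is a disc. The claim is local, so we may also assume that there is a holomorphic section $s$ which avoids $K$. By (\ref{green}), the function $\rho(x)=G(x,s(p(x)))+|p(x)|^2$ is smooth and strictly plurisubharmonic near $K$.

Suppose that $\Psi$ is not subharmonic. Then there are a closed disc $\overline\Delta\subset B$ and a harmonic polynomial $h$, such that $\Psi\leq h$ on $\partial\Delta$ and $\Psi>h$ at some point of $\Delta$. For small $\varepsilon>0$, the function $\psi-h\circ p+\varepsilon\rho$ attains its maximum on $K\cap X_{\overline\Delta}$ at a point $x_0$ over $\Delta$. In coordinates centered at $x_0$, subtract a small multiple of $|x|^2$. The result is still plurisubharmonic, and its restriction to $K$ has a strict local maximum at $x_0$. This is a contradiction.

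For $m>1$, let $B'$ be the set of points $(x_1,\dots,x_{m-1})$ of the $(m-1)$-fold fiber product such that $\psi$ is defined on $\{(x_1,\dots,x_{m-1})\}\times K^m_{p(x_1)}$. It is an open neighborhood of $K^1\times_B\dots\times_BK^{m-1}$. By the case $m=1$ over the base $B'$, the maximum of $\psi$ over $x_m$ is plurisubharmonic on $B'$. We conclude by induction.
\end{proof}

\begin{prop}[Variation principle]\label{variation}
Let $K$ and $L$ be disjoint admissible sets, and let $f$ be a real pluriharmonic function on a neighborhood of $K$. Then
\[
S(b)=\inf\Big\{I(\mu-\nu)-\int f\,d\mu\ \Big|\ \mu\in\Prob(K_b),\ \nu\in\Prob(L_b)\Big\}
\]
is plurisuperharmonic on $B$.
\end{prop}

\begin{proof}
Set $e_i=1$ for $1\leq i\leq N$ and $e_i=-1$ for $N<i\leq2N$. For points $x_1,\dots,x_N$ near $K$ and $x_{N+1},\dots,x_{2N}$ near $L$, all in the same fiber, define
\[
E_N=\frac1{N^2}\sum_{i\neq j}e_ie_jG(x_i,x_j)-\frac1N\sum_{i=1}^Nf(x_i).
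\]
Let $z_i$ be local lifts of the $x_i$ in (\ref{chart}). Since $\sum e_i=0$, the formula (\ref{green}) gives
\[
-N^2E_N=\sum_{i\neq j}e_ie_j\log|\vartheta(z_i-z_j,\tau)|+2\pi\frac{\big(\im\sum_ie_iz_i\big)^2}{\im\tau}+N\sum_{i=1}^Nf(x_i).
\]
The terms with $e_ie_j=-1$ are pluriharmonic, because $x_i\neq x_j$ there. The middle term is a convex function of two pluriharmonic functions. So $-E_N$ is plurisubharmonic. By Lemma \ref{max}, the minimum $S_N(b)$ of $E_N$ over $(K_b)^N\times (L_b)^N$ is plurisuperharmonic. The functions $S_N$ are locally bounded from below, uniformly in $N$.

Integrating $E_N$ against $\mu^{\otimes N}\otimes\nu^{\otimes N}$, we obtain
\[
S_N(b)\leq\Big(1-\frac1N\Big)\big(I(\mu)+I(\nu)\big)-2I(\mu,\nu)-\int f\,d\mu .
\]
As $I(\mu),I(\nu)\geq0$, this shows $S_N\leq S$.

Conversely, let $\mu_N$ and $\nu_N$ be the empirical measures of a minimizing configuration. Pass to a subsequence which realizes $\liminf S_N(b)$ and along which they converge weakly to $\mu$ and $\nu$. For every $R>0$,
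\[
\frac1{N^2}\sum_{\substack{i,j\leq N\\ i\neq j}}G(x_i,x_j)\geq\iint\min(G,R)\,d\mu_N\,d\mu_N-\frac RN,
\]
and likewise for $\nu_N$. The remaining terms of $E_N$ converge, since their integrands are continuous. Letting $N\to\infty$ and then $R\to\infty$, we get $\liminf S_N(b)\geq I(\mu-\nu)-\int f\,d\mu\geq S(b)$.

Thus $S=\sup_N S_N=\lim_N S_N$. The first equality shows that $S$ is lower semicontinuous. The second one and Fatou's lemma give the super-mean value inequality on holomorphic discs.
\end{proof}

\begin{cor}\label{oneplate}
Let $K$ be admissible and $b_0\in B$. There are a ball $W$ around $b_0$ and a constant $C$ with the following property. For every admissible set $K'\subseteq K\cap X_W$ of the family $X_W\to W$, and every real pluriharmonic function $f$ near $K'$, there is a plurisuperharmonic function $S$ on $W$ such that
\[
S(b)-C\leq\inf_{\mu\in\Prob(K'_b)}\Big(I(\mu)-\int f\,d\mu\Big)\leq S(b)+C .
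\]
\end{cor}

\begin{proof}
Choose a point $(b_0,z_0)\notin K$ in (\ref{chart}). For small $W$ and $r$, the set $L=W\times\{|z-z_0|\leq r\}$ is admissible over $W$, and its closure is compact and disjoint from $K$. Then $|I(\mu,\nu)|$ is uniformly bounded for $b\in W$, $\mu\in\Prob(K_b)$ and $\nu\in\Prob(L_b)$. The number $M(L_b)\geq0$ is uniformly bounded as well. So we can take the function $S$ which Proposition \ref{variation} attaches to $K'$, $L$ and $f$.
\end{proof}

%==================================
\section{A proof of Theorem \ref{obstruction}}

If the genus of the fibers is not one, the relative tangent bundle has nonzero degree on a fiber and the theorem is clear. So we assume that the genus is one.

Let $X=U_1\cup U_2$ with $U_1$ and $U_2$ Stein, and set $K_j=X\setminus U_j$. These two sets are disjoint. Each of them meets every fiber, since a Stein manifold contains no compact curve. Hence both are admissible.

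By Corollary \ref{oneplate} with $f=0$, near every point of $B$ the function $b\mapsto M(K_{j,b})$ is either identically $+\infty$ or finite almost everywhere. Since $B$ is connected, the same alternative holds on all of $B$. After interchanging $U_1$ and $U_2$ if necessary, we are in one of two cases.

\smallskip
\emph{Case I}: $M(K_{1,b})$ and $M(K_{2,b})$ are both finite for almost every $b$.

\emph{Case II}: $M(K_{1,b})=+\infty$ for every $b$.
\smallskip

In each case we define probability measures $\mu_b^k$ on $X_b$, for $b\in B$ and $k\in\mathbb N$.

In Case I, consider $\inf I(\mu-\nu)$ over $\mu\in\Prob(K_{1,b})$ and $\nu\in\Prob(K_{2,b})$. By Proposition \ref{variation}, it is a plurisuperharmonic function of $b$. It is nonnegative and finite somewhere. Since $B$ is Liouville, it is a finite constant $S_0$. Let $(\mu_b,\nu_b)$ be the minimizing pair, and set $\mu_b^k=\mu_b$ for all $k$.

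In Case II, choose a smooth strictly plurisubharmonic exhaustion function $\rho$ of $U_1$ and set
\[
K^k=X\setminus\{x\in U_1\mid\rho(x)<k\},\qquad M_k(b)=M(K_b^k).
\]
The $K^k$ are closed neighborhoods of $K_1$ which decrease to $K_1$. Hence $M_k(b)$ is finite and increases to $+\infty$. Over any relatively compact open subset of $B$, the set $K^k$ is disjoint from $K_2$ for large $k$, so it is admissible there. Let $\mu_b^k\in\Prob(K_b^k)$ be the measure of minimal energy. The next lemma takes the place of the constancy of the energy.

\begin{lem}\label{normal}
In Case II, after passing to a subsequence, there are numbers $m_k\to+\infty$ such that

$(1)$ $M_k/m_k\to1$ in $L^1_{\mathrm{loc}}(B)$,

$(2)$ on every compact subset of $B$, we have $M_k\geq m_k/2$ for large $k$.
\end{lem}

\begin{proof}
By Corollary \ref{oneplate}, $B$ is covered by balls $W$ with the following property: for large $k$, there is a plurisuperharmonic function $S_k$ on $W$ such that $|M_k-S_k|$ is bounded independently of $k$. Adding a constant, we may assume $S_k\geq0$. Fix a ball $W_0$ which is relatively compact in one such $W$, and let $m_k$ be the mean value of $M_k$ on $W_0$. It is finite for large $k$, and it tends to $+\infty$ by monotone convergence.

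If a sequence of nonnegative superharmonic functions on a ball is bounded in $L^1$ on some nonempty open subset, then it is relatively compact in $L^1_{\mathrm{loc}}$ of the ball (\cite[Theorem 3.2.12]{Ho}). Apply this to $S_k/m_k$. It shows that the set of points near which $M_k/m_k$ is eventually bounded in $L^1$ is open and closed. This set contains $W_0$, so it is $B$.

Therefore a subsequence of $M_k/m_k$ converges in $L^1_{\mathrm{loc}}(B)$ to a nonnegative plurisuperharmonic function. The limit is constant because $B$ is Liouville, and its mean value on $W_0$ is $1$. This proves $(1)$. Then $(2)$ follows from Hartogs' lemma (\cite[Theorem 3.2.13]{Ho}) applied to $-S_k/m_k$.
\end{proof}

In both cases, $b\mapsto\mu_b^k$ is a Borel map. Indeed, in the trivialization $W\times\T$, the energy and its fiberwise minimum are lower semicontinuous, so the unique minimizer has a Borel graph. Define
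\[
w_k(x)=\int G(x,y)\,d\mu^k_{p(x)}(y),\qquad x\in U_1 .
\]
For large $k$, the supports of all the $\mu_b^k$ avoid any given compact subset of $U_1$. Hence on each compact subset of $U_1$ the functions $w_k$ are eventually uniformly bounded. After passing to a further subsequence, they converge in the sense of distributions to some $w\in L^\infty_{\mathrm{loc}}(U_1)$.

\begin{lem}\label{key}
Let $W$ be as in $(\ref{chart})$, set $U=U_1\cap X_W$, and let $a\in\T$. Then
\[
dd^c(w\circ t_a-w)=0\qquad\text{on }U\cap t_a^{-1}(U).
\]
\end{lem}

\begin{proof}
Let $x_0\in U\cap t_a^{-1}(U)$, and let $O$ be a ball around $x_0$ which is relatively compact in this set. We apply Section 2 to the family $O\times_BX\to O$, whose fiber over $x$ is $X_b$ with $b=p(x)$. On it, consider
\[
f(x,y)=G(t_ax,y)-G(x,y).
\]
By (\ref{green}), with $\zeta=z(x)-z(y)$,
\[
f=\log\Big|\frac{\vartheta(\zeta,\tau)}{\vartheta(\zeta+a_1+\tau a_2,\tau)}\Big|+2\pi a_2\im\zeta+\pi a_2^2\im\tau .
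\]
So $f$ is pluriharmonic wherever $y\neq x$ and $y\neq t_ax$.

The union of $\overline O$, $t_a(\overline O)$ and $K_2\cap p^{-1}(p(\overline O))$ is a compact subset of $U_1$. Choose a smooth function $\chi$ on $X$ which vanishes near this union and equals $1$ outside a compact subset of $U_1$. For $x\in O$, the functions $h_x(y)=\chi(y)f(x,y)$ are smooth on $X_b$ and have uniformly bounded $C^1$ norms. For large $k$ we have
\[
F_k(x):=w_k(t_ax)-w_k(x)=\int h_x\,d\mu_b^k .
\]
We first verify the following claim.

\smallskip
$(\lozenge)$ After shrinking $O$ around $x_0$, there is a constant $C$ with this property: for every $\varepsilon\in\R$, there are plurisubharmonic functions $\psi_k$ on $O$ such that
\[
\limsup_{k\to\infty}\|\psi_k-\varepsilon F_k\|_{L^1(O)}\leq C\varepsilon^2 .
\]

\emph{Case I.} By Proposition \ref{variation}, the function
\[
S_\varepsilon(x)=\inf\Big\{I(\mu-\nu)-\varepsilon\int f(x,\cdot)\,d\mu\ \Big|\ \mu\in\Prob(K_{1,b}),\ \nu\in\Prob(K_{2,b})\Big\}
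\]
is plurisuperharmonic on $O$. Put $\sigma=\mu-\nu$ and $\sigma_b=\mu_b-\nu_b$. Since $h_x$ equals $f(x,\cdot)$ on $K_{1,b}$ and vanishes on $K_{2,b}$, we have $\int f(x,\cdot)\,d\mu=\int h_x\,d\sigma$. If $\sigma$ has finite energy, (\ref{CS}) and (\ref{var}) give
\begin{align*}
I(\sigma)-\varepsilon\int h_x\,d\sigma
&\geq S_0-\varepsilon F_k(x)+I(\sigma-\sigma_b)-|\varepsilon|\,D(h_x)^{1/2}I(\sigma-\sigma_b)^{1/2}\\
&\geq S_0-\varepsilon F_k(x)-\tfrac14D(h_x)\,\varepsilon^2 .
\end{align*}
Taking $\sigma=\sigma_b$ gives $S_\varepsilon\leq S_0-\varepsilon F_k$. So $(\lozenge)$ holds with $\psi_k=S_0-S_\varepsilon$.

\emph{Case II.} Fix $k_0$ such that $\chi=1$ on $K^{k_0}$. For $k\geq k_0$, the pullback of $K^k$ to $O\times_BX$ is admissible, and $f$ is pluriharmonic near it. For $s\in\R$, set
\[
M_{k,s}(x)=\inf_{\mu\in\Prob(K^k_b)}\Big(I(\mu)-s\int h_x\,d\mu\Big).
\]
Apply Corollary \ref{oneplate} to the pullback of $K^{k_0}$. After shrinking $O$, we get plurisuperharmonic functions $S_{k,s}$ on $O$ with
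\[
|M_{k,s}-S_{k,s}|\leq C_1,
\]
where $O$ and $C_1$ do not depend on $k\geq k_0$ or on $s$.

For large $k$, Lemma \ref{normal} gives $M_k\geq m_k/2\geq1$ on $p(O)$. Repeat the estimate of Case I with Lemma \ref{thin} in place of (\ref{CS}). We obtain
\[
M_k(b)-sF_k(x)-C_2\frac{s^2}{m_k}\ \leq\ M_{k,s}(x)\ \leq\ M_k(b)-sF_k(x),
\]
where $C_2$ is independent of $k$, $s$ and $x$. Take $s=\varepsilon m_k$ and $\psi_k=1-S_{k,s}/m_k$. Then
\[
|\psi_k-\varepsilon F_k|\leq\Big|1-\frac{M_k\circ p}{m_k}\Big|+\frac{C_1}{m_k}+C_2\varepsilon^2 .
\]
Since $p$ is a submersion, the first term on the right tends to $0$ in $L^1(O)$ by Lemma \ref{normal}. This proves $(\lozenge)$.

\smallskip
The functions $F_k$ converge in the sense of distributions to $F=w\circ t_a-w$. Let $n=\dim X$, and let $\beta$ be a smooth positive $(n-1,n-1)$-form with compact support in $O$. We have $\int\psi_k\,dd^c\beta\geq0$, so $(\lozenge)$ gives
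\[
\varepsilon\int F\,dd^c\beta\geq-C_\beta\,\varepsilon^2\qquad\text{for all }\varepsilon\in\R .
\]
Letting $\varepsilon$ tend to $0$ from both sides, we get $\int F\,dd^c\beta=0$. Such forms $\beta$ span all test forms of this bidegree. Hence $dd^cF=0$ on $O$.
\end{proof}

We now glue the translates of $dd^cw$.

\begin{proof}[Proof of Theorem \ref{obstruction}]
Let $W$ and $U$ be as in Lemma \ref{key}. Since $U$ meets every fiber over $W$, the open sets $t_a^{-1}(U)$, $a\in\T$, cover $X_W$. By Lemma \ref{key}, the closed currents $t_a^*dd^cw$ on these sets agree on the overlaps. So they define a closed current $\omega_W$ on $X_W$. It is the unique translation invariant current which equals $dd^cw$ on $U$. By this uniqueness, the currents $\omega_W$ for different balls $W$ glue to a closed $(1,1)$-current $\omega$ on $X$.

Let $\gamma$ be a smooth form of top degree on $B$, with compact support in one ball $W$ and with $\int_B\gamma=1$. On each fiber, $dd^cw_k=\lambda_b$ away from the support of $\mu^k_b$. By Fubini's theorem and passage to the limit,
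\[
dd^cw\wedge p^*\gamma=\lambda\wedge p^*\gamma\qquad\text{on }U .
\]
Both $\omega\wedge p^*\gamma$ and $\lambda\wedge p^*\gamma$ are translation invariant, so they agree on all of $X_W$. Hence
\[
\langle\omega,p^*\gamma\rangle=\int_{X_W}\lambda\wedge p^*\gamma=1 .
\]
Since $\omega$ is closed, $p^*\gamma$ is not the differential of a compactly supported form. The class of $p^*\gamma$ in compactly supported cohomology is the Poincar\'e dual of a fiber. Therefore the class of a fiber in $H_2(X,\R)$ is not zero.
\end{proof}

%==================================
\section{A proof of Theorem \ref{main}}

We begin with a simple observation.

\begin{lem}\label{twocomplete}
The total space of a family of curves over a Stein manifold is $2$-complete.
\end{lem}

\begin{proof}
Let $\varphi$ be a smooth strictly plurisubharmonic exhaustion function of the base. Since $p$ is a proper submersion, $\varphi\circ p$ is an exhaustion function whose Levi form has $\dim X-1$ positive eigenvalues everywhere.
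\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $X=\SL_2(\C)/\Gamma$, and let $H\cong\C^*$ be the diagonal subgroup of $\SL_2(\C)$. The quotient $B=\SL_2(\C)/H$ is the adjoint orbit of $\operatorname{diag}(1,-1)$, which is a smooth affine quadric surface. The projection $X\to B$ is a holomorphic principal bundle whose group is the elliptic curve $H/\Gamma=\C^*/2^{\Z}$. So
\[
X\times\C^{n-3}\longrightarrow B\times\C^{n-3}
\]
is a family of curves over a base which is both Stein and Liouville. Its total space is $2$-complete by Lemma \ref{twocomplete}.

Taking the first column of a matrix defines a holomorphic map
\[
c:X\longrightarrow Y=(\C^2\setminus\{0\})/2^{\Z}
\]
onto a Hopf surface. It is a fiber bundle with fiber $\C$. Hence $X\times\C^{n-3}$ is homotopy equivalent to $Y\cong S^1\times S^3$, and its second homology vanishes. By Theorem \ref{obstruction}, it is not a union of two Stein open sets.

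It remains to cover $X$ by three Stein open sets. Put $\delta=\frac1{20}$. For $j=0,1,2$, let $J_j$ be the arc $(\frac j3-\delta,\frac{j+1}3+\delta)$ in $\R/\Z$, and define open subsets of $Y$ by
\begin{align*}
P_j&=\{\,|z_2|<2^\delta|z_1|,\ \ \log_2|z_1|\in J_j\,\},\\
Q_j&=\{\,|z_1|<2^\delta|z_2|,\ \ \log_2|z_2|\in J_j+\tfrac12\,\}.
\end{align*}
These six sets cover $Y$. Each of them is the product of an annulus and a disc, and $c$ is trivial over it. So its preimage in $X$ is Stein.

On $P_j\cap Q_j$, the numbers $\log_2|z_1|$ and $\log_2|z_2|$ would differ by less than $\delta$. But the distance between $J_j$ and $J_j+\frac12$ is $\frac16-2\delta>\delta$. Thus $P_j\cap Q_j=\emptyset$, and the three sets $c^{-1}(P_j\cup Q_j)$ form a Stein covering of $X$. Their products with $\C^{n-3}$ form a Stein covering of $X\times\C^{n-3}$.
\end{proof}

%==================================
\section{Applications}

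\subsection{Families over affine varieties}
Over an affine base, the obstruction in Theorem \ref{obstruction} is the only one.

\begin{thm}\label{classification}
Let $p:X\to B$ be a family of curves, not necessarily algebraic, over a connected smooth affine variety. Then $X$ is $2$-complete, and the following statements are equivalent.

$(1)$ $X$ is a union of two Stein open sets.

$(2)$ The class of a fiber in $H_2(X,\R)$ is not zero.

$(3)$ $X$ is K\"ahler.

$(4)$ $X$ is isomorphic over $B$ to a closed submanifold of $B\times\PP^N$ for some $N$.
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{twocomplete}, and $(1)\Rightarrow(2)$ is Theorem \ref{obstruction}. The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear.

Assume $(2)$. The homology of $X$ is finitely generated, so some class in $H^2(X,\Z)$ has degree at least $2g+1$ on the fibers, where $g$ is their genus. By \cite{AG}, $H^2(X,\mathcal O_X)=0$. Hence this class is the first Chern class of a holomorphic line bundle $\mathcal L$. The bundle $\mathcal L$ is very ample on every fiber, and $p_*\mathcal L$ is a vector bundle with fibers $H^0(X_b,\mathcal L)$. Since $B$ is Stein, $p_*\mathcal L$ is generated by finitely many global sections. Together with $p$, they give the embedding in $(4)$.

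Assume $(4)$, and take an integer $m\geq\max(1,\dim B)$. Vanishing on a given curve in $\PP^N$ imposes at least $m+1$ independent linear conditions on forms of degree $m$. By counting dimensions, some hypersurface $Z\subset\PP^N$ of degree $m$ contains no fiber of $p$. Set $A=X\cap(B\times Z)$. Then $X\setminus A$ is closed in $B\times(\PP^N\setminus Z)$, so it is Stein. The analytic set $A$ is finite over $B$, so it is Stein too. By a theorem of Siu, Y.-T. \cite{Si}, a closed Stein analytic subset of a complex space has a Stein open neighborhood. Such a neighborhood of $A$ and the set $X\setminus A$ cover $X$, which gives $(1)$.
\end{proof}

\subsection{Elliptic bundles}
For a holomorphic line bundle $\mathcal L$ on $B$, denote by $\mathcal L^\times$ the complement of the zero section in its total space.

\begin{cor}
Let $\mathcal L$ be a holomorphic line bundle on a connected smooth affine variety $B$. The $2$-complete manifold $\mathcal L^\times/2^{\Z}$ is a union of two Stein open sets if and only if $c_1(\mathcal L)$ is a torsion class. In particular, if $H^2(B,\R)\neq0$, then some principal elliptic bundle over $B$ is not a union of two Stein open sets.
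\end{cor}

\begin{proof}
Let $\Sigma$ be the circle bundle of $\mathcal L$. Then $\mathcal L^\times/2^\Z$ is diffeomorphic over $B$ to $\Sigma\times S^1$. By the K\"unneth formula, the class of an elliptic fiber is nonzero exactly when the class of a circle fiber is nonzero in $H_1(\Sigma,\R)$. By the Gysin sequence, this means that $c_1(\mathcal L)$ is torsion. So the first assertion follows from Theorem \ref{classification}. The second one holds because every class in $H^2(B,\Z)$ is the first Chern class of a holomorphic line bundle on the Stein manifold $B$.
\end{proof}

%==================================
\end{document}
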